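# Lee–Yang edge trajectory and convergent extrapolation to the critical end point in the nonlocal Nambu–Jona-Lasinio model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the Lee–Yang edge singularities of the two-flavor nonlocal Nambu–Jona-Lasinio model in the mean-field approximation. For light quarks we obtain their trajectory in closed form, with a relative error $O(m^{2/5})$ that is uniform from the critical end point (CEP) up to the chiral transition temperature at zero density. The local exponent of the scaling function passes from $3/2$ to $1/3$, and its inflection point is the tricritical temperature. As a result, the customary extrapolation with exponent $3/2$ is biased, and on a generic fixed temperature window the bias survives the chiral limit. We replace it by a sequence of fits that converges to the CEP from any window between the tricritical and the zero-density transition temperatures. For fits of degree $N$ and data of accuracy $\epsilon$, the error is at most $C(\epsilon+e^{-\nu N})^\gamma$, with constants independent of the light quark mass. No method can improve on a power law in $\epsilon$.

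## I. Introduction

Whether the chiral crossover of strong interaction matter ends in a critical point is a central question for heavy-ion physics. The sign problem keeps lattice QCD away from the relevant densities, so the CEP has to be inferred from elsewhere in the phase diagram.

The zeros of the partition function [1] offer one route. Their edges (LYEs) move in the complex $\mu$ plane and reach the real axis at the CEP $(T_E,\mu_E)$. Stephanov [2] derived the local law

$$\mu_{\rm LY}\simeq\mu_E-c_1(T-T_E)+ic_2(T-T_E)^{\beta\delta},\tag{I.1}$$

and also the different scaling of the edge near the chiral critical line. Equation (I.1) underlies the lattice estimates of the CEP [3–5]. The chiral law underlies recent determinations of the crossover line [6].

The extrapolation has been tested numerically in continuum approaches. Wan et al. [7] used Dyson–Schwinger equations and also tried Padé fits. Zhang, Lu and Liu [8] used the nonlocal Nambu–Jona-Lasinio (NJL) model. They found $\beta\delta=1.494(1)$ near the CEP and concluded that Eq. (I.1) remains effective at small real $\mu$. Başar and Skokov [9] found, in two other models, a narrow critical regime separated from a chiral one, and gave an expansion for each. Finite-size methods are compared in Ref. [10]. To our knowledge, none of these works provides a closed formula joining the two regimes, or an extrapolation with a proven error bound.

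We supply both for the model of Ref. [8]. The starting point is the tricritical point (TCP) of the massless theory. Its $m^{2/5}$ scaling and its influence on the CEP are well known [11], and the Landau expansion of the nonlocal model is due to Gómez Dumm and Scoccola [12]. Power-law stability of analytic continuation in a fixed domain is classical [13, 14]. That theory does not directly give a mass-independent bound here, because branch points of the trajectory approach the CEP as $m\to0$.

Section II sets up the model. In Sec. III we establish the TCP, derive the trajectory (Theorems 1 and 2), and construct the convergent extrapolation (Theorem 3). Section IV summarizes the results and their limits.

## II. Nonlocal Nambu–Jona-Lasinio Model

### A. Gap Equation and Edge Singularities

We use the Gaussian form factor and the couplings of Ref. [8], $G\Lambda^2=20.65$ and $\Lambda=752$ MeV. We set $\Lambda=1$ and leave the current mass $m$ free. With $N_c=3$ the gap equation is

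$$F\equiv\frac{\partial\Omega}{\partial\sigma}=\frac\sigma G-24\,T\sum_n\int\!\frac{d^3p}{(2\pi)^3}\frac{Me^{-p^2}}{p^2+M^2}=0,\tag{II.1}$$

where $M=m+\sigma e^{-p^2}$, $p^2=(\omega_n+i\mu)^2+\vec p^{\,2}$ and $\omega_n=(2n+1)\pi T$.

The function $F$ is holomorphic in all its arguments near any point with real $T,m$ at which

$$\omega\equiv\pi T-|\mu_I|>|\mu_R|,\qquad |\sigma_I|/\omega+2|\sigma_R\mu_R|<1.\tag{II.2}$$

Here the subscripts $R,I$ denote real and imaginary parts. Indeed, $\sqrt{p^2}=p_1+ip_2$ has $p_1\ge\omega$ and $|p_2|\le|\mu_R|$. Hence $|{\rm Im}\,M|\le|\sigma_I|+2p_1|\sigma_R\mu_R|<p_1$, so no denominator vanishes. The Gaussian makes the convergence locally uniform.

Furthermore, $F$ is odd under $(\sigma,m)\to(-\sigma,-m)$ and even in $\mu$. We therefore use $\lambda=\mu^2$ as the variable. As in Refs. [2, 8], an LYE is a solution of $F=F_\sigma=0$, and the CEP is a real solution at which $F_{\sigma\sigma}=0$ as well. The trajectory $\lambda_{\rm LY}(T)$ is the branch that leaves the CEP with ${\rm Im}\,\lambda>0$.

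### B. Landau Coefficients

Define $S_j(s)=16\pi^2T\sum_n\int\frac{d^3p}{(2\pi)^3}\,e^{-sp^2}(p^2)^{-j}$. Then

$$F=a\sigma+b\sigma^3+c\sigma^5-\eta m+O(\sigma^7,m\sigma^2,m^2\sigma,m^3),$$

$$a=\frac1G-\frac{3S_1(2)}{2\pi^2},\qquad (b,c,\eta)=\frac3{2\pi^2}\big(S_2(4),\,-S_3(6),\,S_1(1)\big).\tag{II.3}$$

For $0\le\mu<\pi T$ introduce

$$y=\frac{\mu^2}{4\pi^2T^2},\qquad Q=\frac{2\pi^2T^2}3+2\mu^2,\qquad X=\frac1{4T^2}=\frac{\pi^2(1+12y)}{6Q}.$$

The proper-time representation is $(j-1)!\,S_j(s)=\int_s^\infty(v-s)^{j-1}v^{-2}\Theta(v)\,dv$. By Poisson summation,

$$\Theta(v)=\sqrt{4\pi v}\,T\sum_ne^{-v(\omega_n+i\mu)^2}=1+2\sum_{l\ge1}(-1)^l\cosh(2\pi l\sqrt y)\,e^{-l^2X/v}.\tag{II.4}$$

Termwise integration for $\varepsilon>0$, followed by continuation in $\varepsilon$, gives

$$\int_s^\infty v^{\varepsilon-1}\Theta\,dv=\frac{2\Gamma(\varepsilon+\frac12)}{\sqrt\pi(2\pi T)^{2\varepsilon}}{\rm Re}\,\zeta_H(1+2\varepsilon,\tfrac12+i\sqrt y)-\frac{s^\varepsilon}\varepsilon+\int_0^sv^{\varepsilon-1}(1-\Theta)\,dv,$$

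where $\zeta_H$ is the Hurwitz zeta function. The values $\varepsilon=-1,0,1$ yield the exact expressions

$$\begin{aligned}S_1&=1/s-Q+R_1,\\ S_2&=\ell(s)-1+sQ-R_2,\\ 2S_3&=\frac{(1+12y)Z}{6Q}-2s\,\ell(s)-s^2Q+R_3.\end{aligned}\tag{II.5}$$

Here $Z={\rm Re}\,\zeta_H(3,\frac12+i\sqrt y)$, $\psi$ is the digamma function, and

$$\ell(s)=\psi(\tfrac12)-2{\rm Re}\,\psi(\tfrac12+i\sqrt y)-\ln(4\pi^2T^2s),$$

$$R_j(s)=s^{j-2}\int_1^\infty(1-1/v)^{j-1}[1-\Theta(s/v)]\,dv.$$

Without the remainders, the first two lines of Eq. (II.5) are the approximations of Ref. [12].

## III. Calculation and Analytic Results

### A. Real Chemical Potential

Besides holomorphy and symmetry, the analysis at complex $\mu$ needs only the following properties of the massless theory.

**Proposition 1.** *The equation $a=0$ defines an analytic curve $\lambda=\lambda_0(T)$, $T_t\le T\le T_0$, with $\lambda_0(T_0)=0$. On it, $\mu<\pi T$, $a_\lambda>0$ and $\eta>0$. The coefficient $b$ is positive for $T>T_t$ and has a simple zero at $T_t$, where $c>0$.*

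*Proof.* We work in the rectangle $0.181\le Q\le0.186$, $0\le y\le0.05$. There $\mu/T<1.41$ and $8.84(1+12y)\le X\le14.6$.

*Remainders.* For $v\le6$, the series for $1-\Theta$ and for its $X$ and $y$ derivatives alternate. The ratio of consecutive terms is at most $4e^{\mu/T-3X/v}<1$, so each series lies between zero and its first term. Using $1-1/v\le v-1$, we find for $j=1,2$

$$0\le R_j\le\bar R_j\equiv2\cosh(\mu/T)\,s^{2j-2}X^{-j}e^{-X/s},$$

$$0\le\partial_yR_j|_X\le2\pi^2\bar R_j,\qquad0\le-\partial_XR_j\le(1/s+j/X)\bar R_j.$$

From now on $R_j$ means $R_j(2j)$. Since $\cosh(\mu/T)\le e^{2\pi^2y}$, we have $\bar R_1<0.0028$ and $\bar R_2<0.045/(1+12y)^2$. In the coordinates $(Q,y)$ this gives

$$|\partial_QR_1|<0.13,\quad|\partial_yR_1|<0.19,\quad|\partial_QR_2|<32\bar R_2,\quad|\partial_yR_2|<52\bar R_2.$$

*The curve.* The condition $a=0$ reads $Q-R_1=\frac12-\frac{2\pi^2}{3G}=0.18136\ldots$. It has a unique solution $Q(y)\in(0.1813,0.1842)$, and $|Q'|<0.22$. Thus $T^2\propto Q/(1+12y)$ has a negative $y$ derivative, and $T$ parametrizes the curve. Also $a_\lambda\propto2-\partial_\lambda R_1\ge2-2X\bar R_1>0$, and $S_1(1)\ge1-Q>0$.

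*The quartic coefficient.* Write $S_2(4)=B_0+B_1-R_2$, with

$$B_0=-\psi(\tfrac12)-1-\ln(24Q)+4Q,$$

$$B_1=\ln(1+12y)-\frac{16y}{1+4y}-\sum_{n\ge1}\frac{2y}{(n+\frac12)[(n+\frac12)^2+y]}.$$

On the curve, $0.213<B_0<0.219$ and $|dB_0/dQ|<1.53$. The last sum increases with $y$ and lies between $0.81y$ and $0.83y$. Hence $B_1'\le-4/(1+12y)\le-2.5$, and

$$B_1(0.01)>-0.049,\qquad B_1(0.036)>-0.175,\qquad B_1(0.05)<-0.237.$$

We have $R_2<0.045$ everywhere and $R_2<0.036$ for $y\ge0.01$. So $b>0$ for $y\le0.036$, while $b<0$ at $y=0.05$. Between these values $\bar R_2<0.022$, and

$$\frac{dS_2(4)}{dy}<-2.5+1.53\times0.22+0.022\,(52+32\times0.22)<0.$$

The zero of $b$ is therefore unique and simple.

*The sextic coefficient.* At this zero, $\ell(6)=1-4Q+R_2-\ln\frac32$. Thus

$$2S_3(6)=\frac{(1+12y)Z}{6Q}+12Q-12(1-\ln\tfrac32)-12R_2+R_3.$$

Keeping the first term of $Z$ and bounding the others by their values at $y=0$ gives

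$$(1+12y)Z\le\frac{8(1-144y^2)}{(1+4y)^3}+0.4144\,(1+12y)<4.94,$$

because the middle expression decreases on $[0.036,0.05]$. The inequality $(1-1/v)^2\le(v-1)/4$ gives $R_3\le108\cosh(\mu/T)X^{-2}e^{-X/6}<0.18$. Hence $2S_3(6)<4.55+2.22-7.13+0.18<0$, and $c>0$. ∎

Evaluating Eq. (II.5) with the $l=1$ term of the remainders gives $T_0\approx126$ MeV and $(T_t,\mu_t)\approx(101,133)$ MeV. The proofs do not use these approximate values.

### B. Complex Chemical Potential

We first define a scaling function with no free parameters. For $0\le\vartheta<\pi/3$ let

$$z=re^{-i\vartheta},\qquad r^5=\frac{2\sin3\vartheta}{3\sin2\vartheta},\qquad\tau=1-\frac2{5z^3}-\frac{3z^2}5,\qquad A=\frac{4}{5z}+\frac{z^4}5.\tag{III.1}$$

This choice of $r$ makes $\tau$ real. Put $u=1+2\cos2\vartheta\in(0,3]$ and $Y={\rm Im}\,A$. Then

$$r^5=\frac{2u}{3\sqrt{1+u}},\qquad\tau=1+\frac{3r^2(1+u-u^2)}{5u},\qquad Y=\frac{r^4(2+u)\sqrt{(1+u)(3-u)^3}}{10u}.\tag{III.2}$$

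For $\vartheta>0$ we have $r<1$, so $d\tau/dz=\frac65z^{-4}(1-z^5)\ne0$. Therefore $\tau$ increases from $0$ to $\infty$, and $A$ and $Y$ are functions of $\tau$. The limiting forms are

$$Y=\frac8{9\sqrt3}\tau^{3/2}\Big(1-\frac{7\tau}{45}+\dots\Big)\quad(\tau\to0),\qquad Y\simeq\frac{2\sqrt3}5\Big(\frac{5\tau}2\Big)^{1/3}\quad(\tau\to\infty).\tag{III.3}$$

**Theorem 1.** *There are $m_0>0$ and a positive analytic function $K(T)$, independent of $m$, with the following property. For $0<m<m_0$ the model has a CEP at $T_E=T_t-W$, where $W={\rm const}\cdot m^{2/5}[1+O(m^{2/5})]>0$. Its trajectory exists up to $T_0$. With $\tau=(T-T_E)/W$,*

$$\begin{aligned}\lambda_{\rm LY}(T)&=\lambda_0(T)+K(T)W^2A(\tau)\,[1+O(m^{2/5})],\\ {\rm Im}\,\lambda_{\rm LY}(T)&=K(T)W^2Y(\tau)\,[1+O(m^{2/5})],\end{aligned}\tag{III.4}$$

*uniformly for $T_E<T\le T_0$.*

*Proof.* We begin with an exact parametrization of the edges. Put $x=\sigma^2$ and $t=T-T_t$. Since $\eta\ne0$ and $F$ is odd, the gap equation near the curve of Proposition 1 is equivalent to $m=\sigma H(x,T,\lambda)$ with $H$ holomorphic. By Eq. (II.3), $H=a/\eta$ at $x=0$. On the curve $H=bx/\eta+O(x^2)$, and at the TCP $H=cx^2/\eta+O(x^3)$.

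The edge condition is $H+2xH_x=0$. As $a_\lambda>0$, it can be solved for $\lambda$, and then $m=-2\sigma^3H_x$. This gives

$$\lambda=\lambda_0-\frac{3b}{a_\lambda}x+V(x,T)x^2,\qquad m=-\sigma^3\Big[\frac{2b}\eta+P(x,T)x\Big],$$

with the Landau coefficients taken on the curve. The functions $V,P$ are holomorphic, with $V(0,T_t)=-5c/a_\lambda$ and $P(0,T_t)=4c/\eta$.

The function $\alpha=2b/(\eta t)$ is analytic and positive on $[T_t,T_0]$. In terms of $\phi=\alpha^{1/3}\sigma$, the two equations become

$$\boxed{\;T=T_t-\frac m{\phi^3}-g(\phi^2,T)\,\phi^2,\qquad\lambda=\lambda_0(T)+k(T)\Big[\frac m\phi+w(\phi^2,T)\,\phi^4\Big].\;}\tag{III.5}$$

Here $k=3\eta\alpha^{1/3}/(2a_\lambda)$, $g=P\alpha^{-5/3}$ and $w=g+V\alpha^{-4/3}/k$. **Neither these functions nor their domains depend on $m$.** Moreover, $g_0\equiv g(0,T_t)=6w(0,T_t)>0$.

Define $\phi_0$ and $W_0$ by $m=\frac23g_0\phi_0^5$ and $W_0=\frac53g_0\phi_0^2$. Put $z=\phi/\phi_0$, $\tau_0=1+t/W_0$ and $K=3k/(10g_0)$. Then

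$$\tau_0=1-\frac2{5z^3}-\frac{3\hat gz^2}5,\qquad\hat A\equiv\frac{\lambda-\lambda_0}{KW_0^2}=\frac4{5z}+\frac{\hat wz^4}5.\tag{III.6}$$

Both $\hat g=g/g_0$ and $\hat w=6w/g_0$ equal $1+O(|t|+|\phi|^2)$. These equations are holomorphic in $W_0$ and reduce to Eq. (III.1) at $W_0=0$. We treat three ranges.

*(i) Near the CEP.* At $W_0=0$ we have $\tau_0=-3(z-1)^2+\dots$. For small $W_0$, the function $\tau_0(z)$ therefore has a unique critical point near $z=1$. It is real and nondegenerate, with critical value $\tau_E=O(W_0)$. We define $W=W_0(1-\tau_E)$. There is a local coordinate $\zeta\simeq\sqrt3(z-1)$, real for real $z$ and holomorphic in $W_0$, such that

$$T=T_E-W_0\zeta^2\tag{III.7}$$

on a disc whose radius is independent of $m$.

Along the edges, $F_TdT+F_\lambda d\lambda=0$, and $F_\lambda=-F_m\sigma H_\lambda\neq0$. Hence $d\lambda/d\zeta$ also vanishes at $\zeta=0$. Differentiating $F_\sigma=0$ then gives $F_{\sigma\sigma}=0$, so this point is a CEP.

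The series $\hat A=\sum_nA_n\zeta^n$ thus has real coefficients, with $A_1=0$ exactly and $A_3=8/(9\sqrt3)+O(W_0)$. Set $\zeta=-i\sqrt{\tau W/W_0}$. Then $\tau^{-3/2}{\rm Im}\,\hat A$ is analytic in $(\tau,W_0)$ and nonzero at the origin. This proves Eq. (III.4) for $\tau$ below a fixed $\tau_a$.

*(ii) Intermediate range.* On any interval $[\tau_a,\tau_b]$ the root $z$ is simple and $Y$ is bounded below. By the implicit function theorem the correction is $O(W_0)$.

*(iii) Far range.* For $\tau\ge\tau_b$ put $\phi=(m/t)^{1/3}\xi$ and $q=g_0m^{2/3}t^{-5/3}\propto(\tau_0-1)^{-5/3}$. Equation (III.5) becomes

$$1+\xi^3+q\hat g\xi^5=0,\qquad\lambda-\lambda_0=k\,m^{2/3}t^{1/3}\Big[\frac1\xi+\frac{q\hat w\xi^4}6\Big].\tag{III.8}$$

For large $\tau_b$, $q$ is small and there is a unique root near $e^{-i\pi/3}$. The imaginary part of the bracket is then close to $\sqrt3/2$. Since $|\phi|^2=O(qt)$, we have $\hat g,\hat w=1+O(t)$. Replacing them by $1$ changes the bracket by $O(qt)=O((m/t)^{2/3})=O(W_0)$. Replacing $(\tau_0,W_0)$ by $(\tau,W)$ costs a relative error of the same order.

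The roots are simple where the ranges overlap, so the three pieces form one trajectory. ∎

The two limits in Eq. (III.3) reproduce the critical and chiral laws of Ref. [2], including the mean-field angle $\arg A=60^\circ$ in the chiral regime. At $\tau=1$ we find $\arg A=36^\circ$. The tricritical angle $72^\circ$ quoted in Ref. [2] presupposes a purely imaginary edge field, which the pure sextic potential does not have.

The shape of $Y$ between the two limits can be determined exactly.

**Theorem 2.** *The function $Y$ is strictly convex for $\tau<1$, that is for $T<T_t$, and strictly concave for $\tau>1$. For all $\tau>0$, the function $Y^{2/3}$ is strictly concave and*

$$\frac13<\frac{d\ln Y}{d\ln\tau}<\frac32.\tag{III.9}$$

*Both bounds are sharp.*

*Proof.* Equation (III.1) gives $dA/d\tau=-\frac23z^2$. Therefore

$$Y'=\tfrac23r^2\sin2\vartheta,\qquad Y''=\frac{10\,r^5\sin5\vartheta}{9\,|1-z^5|^2}.$$

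Since $\sin5\vartheta=(u^2-u-1)\sin\vartheta$, Eq. (III.2) shows that $Y''$ has the sign of $1-\tau$.

Let $L=Y/Y'$ and $D=6u^3+6u^2+2u+3$. From $\cos5\vartheta=(u^2-3u+1)\cos\vartheta$ one finds $|1-z^5|^2=(3-u)D/[9(1+u)]$. Substitution into $L'=1-YY''/Y'^2$ gives

$$L'-\frac23=\frac{(3-u)(3u^2+12u+7)}{3D},\qquad3-L'=\frac{5u(3u^2+3u-1)}D.$$

The first expression is positive, which is equivalent to strict concavity of $Y^{2/3}$. Together with $L(0)=0$ it gives $L>2\tau/3$.

The second expression is positive for $u\ge1$, so $L<3\tau$ there. For $u\le1$, Eq. (III.2) gives directly

$$\frac{\tau-1}L=2-\frac{10}{6+u-u^2}\ge\frac13,$$

so again $L<3\tau$. The bounds are approached as $u\to3$ and $u\to0$. ∎

### C. Extrapolation to the Critical End Point

#### 1. Bias of the power-law fit

Let $I(T)$ denote either ${\rm Im}\,\mu_{\rm LY}$ or ${\rm Im}\,\mu^2_{\rm LY}$. Equation (I.1) applies equally to both. Let $\hat T_p$ be the zero of the straight line through the values of $I^{1/p}$ at $T_1<T_2$. Then $\hat T_{3/2}$ is the two-point version of the usual estimate.

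First hold $\tau(T_1)$ and $\tau(T_2)$ fixed. Both $K$ and ${\rm Re}\,\mu_{\rm LY}$ are then constant on the window up to $O(W)$. Integrating Eq. (III.9) gives, for sufficiently small $m$,

$$\hat T_{3/2}<T_E<\hat T_{1/3}.\tag{III.10}$$

In this regime the usual estimate is always too low, and the same data provide an upper bound.

Next hold $T_t<T_1<T_2<T_0$ fixed and let $m\to0$. By Eq. (III.8), $I/m^{2/3}$ tends to a function $I_0$. It equals $\frac{\sqrt3}2kt^{1/3}$ for ${\rm Im}\,\mu^2$, with an extra factor $1/(2\sqrt{\lambda_0})$ for ${\rm Im}\,\mu$. The error $\hat T_{3/2}-T_E$ tends to zero only if $I_0t^{-3/2}$ takes equal values at $T_1$ and $T_2$. This function is analytic and nonconstant, so for each $T_1$ equality holds for at most finitely many $T_2$. For a narrow window at distance $t$ above the TCP,

$$\hat T_{3/2}-T_E\to t-\frac{3I_0}{2I_0'}=-\frac72\,t+O(t^2).\tag{III.11}$$

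For ${\rm Im}\,\mu$, the function $I_0t^{-3/2}$ diverges at both $T_t$ and $T_0$. There must therefore be windows far outside the critical region on which the exponent $3/2$ appears by accident.

Table I compares these results with the data of Ref. [8] at $m=5.74$ MeV. There $T_E=90.10$ MeV, so $W\approx11$ MeV.

**Table I.** The exponent $\Delta\ln I/\Delta\ln(T-T_E)$ across intervals 2–4 of Ref. [8]. The last two rows are computed from the interval end points tabulated there. Nothing is fitted.

| $T-T_E$ (MeV) | 1.18–4.09 | 4.09–9.94 | 9.94–40.46 |
|---|---|---|---|
| Eq. (I.1) | 1.50 | 1.50 | 1.50 |
| Eq. (III.4), constant $K$ | 1.46 | 1.38 | 0.88 |
| Data, ${\rm Im}\,\mu^2$ | 1.43 | 1.32 | 0.97 |
| Data, ${\rm Im}\,\mu$ | 1.47 | 1.42 | 1.52 |

The scaling function follows the fall of the exponent of ${\rm Im}\,\mu^2$. The return to $3/2$ in the last row comes from the factor $1/\mu_R$. On the last interval, $\hat T_{3/2}$ is 90.4 MeV for ${\rm Im}\,\mu$ but 79 MeV for ${\rm Im}\,\mu^2$. The success of Eq. (I.1) there thus depends on the variable chosen, a systematic effect also considered on the lattice [5].

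This comparison is only indicative. The last interval extends slightly beyond $T_0$, and mass corrections are sizable: the leading-order width $W_0$ is about 20 MeV.

#### 2. A convergent extrapolation

All corrections can be included by fitting the exact form (III.5). Fix any window $[T_1,T_2]\subset(T_t,T_0]$ with $T_1<T_2$. Since the imaginary part of the trajectory is of order $m^{2/3}$ there, we measure errors by

$$\|\delta\lambda\|=\max_{[T_1,T_2]}\big(|{\rm Re}\,\delta\lambda|+m^{-2/3}|{\rm Im}\,\delta\lambda|\big).$$

As in any stable analytic continuation, an a priori bound is needed. Choose $T_-<T_t<T_+<T_1$, a closed filled ellipse $\mathcal E$ with foci $T_-$ and $T_0$, and $x_0>0$, such that $\lambda_0,k,g,w$ are holomorphic near $\{|\phi^2|\le x_0\}\times\mathcal E$. Let $\mathcal B$ strictly exceed their moduli there, as well as $1/g_0$ and the values of $1/k$ on $[T_-,T_0]$.

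A *trial* consists of a number $\tilde T_t\in[T_-,T_+]$ and holomorphic functions $\tilde\lambda_0,\tilde k,\tilde g,\tilde w$. They are real for real arguments, have $\tilde k>0$ on $[T_-,T_0]$ and $\tilde g_0=\tilde g(0,\tilde T_t)>0$, and obey the same bounds with constant $\mathcal B$.

For small $m$, step (iii) assigns to each trial a trajectory $\tilde\lambda_{\rm LY}$ on the window. Step (i) assigns to it a point $(\tilde T_E,\tilde\lambda_E)$ with $\phi>0$ at which $dT/d\phi=0$. The *fit of degree $N$* is a trial closest to the data among those whose four functions are polynomials of degree at most $N$ in each variable. It exists by compactness.

**Theorem 3.** *There are positive constants $m_0,C,\nu,\gamma$, independent of $m$, $N$ and $\epsilon$, such that the following holds for $0<m<m_0$. If the data lie within $\epsilon$ of $\lambda_{\rm LY}$, the fit of degree $N$ satisfies*

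$$|\tilde T_E-T_E|+|\tilde\lambda_E-\lambda_E|\le C\,(\epsilon+e^{-\nu N})^\gamma.\tag{III.12}$$

We use the two-constants theorem [13] in the following form. Suppose that a holomorphic function is bounded by $1$ on a domain and by $\epsilon$ on a segment or disc inside it. Then it is bounded by $\epsilon^\gamma$ on any given compact subset, with $\gamma>0$ depending only on the geometry.

We also need an inequality for functions $f_j$ holomorphic and bounded by $1$ on $|\zeta|\le\rho$:

$$\max_{|\zeta|=\rho}\Big|\prod_jf_j\Big|\ge\prod_j\Big(\max_{|\zeta|\le\rho/2}|f_j|\Big)^3.\tag{III.13}$$

To see this, note that $\ln|f_j|$ is subharmonic and nonpositive, and that the Poisson kernel is at least $1/3$ for $|\zeta|\le\rho/2$. The boundary mean of $\ln|f_j|$ is therefore at least $3\ln|f_j(\zeta)|$ at every such point. Summing over $j$ gives Eq. (III.13).

*Proof of Theorem 3.* Truncate the true functions in Taylor series in $\phi^2$ and Chebyshev series in $T$. For large $N$ this is a trial whose functions differ from the true ones by $O(e^{-\nu N})$. The error in $\lambda_0$ is real on the window, so Eq. (III.8) shows that the two trajectories differ by $O(e^{-\nu N})$ in our norm. The fit therefore lies within $2\epsilon+Ce^{-\nu N}$ of $\lambda_{\rm LY}$.

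It remains to show that any trial with $\|\tilde\lambda_{\rm LY}-\lambda_{\rm LY}\|\le\epsilon$ has a CEP error of at most $C\epsilon^\gamma$. We may assume that $\epsilon$ is small. All constants below are independent of $m$ and of the trial.

*Step 1: a bound for very small masses.* On the window, Eq. (III.8) gives

$$\lambda_{\rm LY}=\lambda_0+km^{2/3}t^{1/3}\big[e^{i\pi/3}+O(m^{2/3})\big],$$

and likewise for the trial. So the holomorphic functions $\lambda_0-\tilde\lambda_0$ and $k^3(T-T_t)-\tilde k^3(T-\tilde T_t)$ are $O(\epsilon+W)$ there. Apply the two-constants theorem in $\mathcal E$ and evaluate at $T_t$. Each CEP lies within $O(W)$ of its own TCP, so for some $\gamma_0>0$

$$|\tilde T_t-T_t|+|\tilde T_E-T_E|+|\tilde\lambda_E-\lambda_E|\le C(\epsilon+W)^{\gamma_0}.\tag{III.14}$$

*Step 2: a function comparing the two curves.* Choose a small $\phi_a$, and then $t_a\ll\phi_a^2$. By Eq. (III.14) we may assume $|\tilde T_t-T_t|<t_a$. For $|t|<t_a$, Rouché's theorem shows that

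$$m+(T-\tilde T_t)\phi^3+\tilde g\,\phi^5=0\tag{III.15}$$

has exactly five roots in $|\phi|<\phi_a$. Let $\tilde\lambda_1(T),\dots,\tilde\lambda_5(T)$ be the corresponding values of $\lambda$. They are bounded, because $m/\phi=-(T-\tilde T_t)\phi^2-\tilde g\phi^4$. Their symmetric functions are holomorphic in $T$.

Now consider the annulus $C_1m^{1/3}\le|\phi|\le1/C_1$, with $C_1$ large. There the first of the true equations (III.5) is a contraction in $T$. It defines holomorphic functions $T(\phi)$ and $\lambda(\phi)$ with $|t|<t_a$. Hence

$$\Phi(\phi)=\prod_{j=1}^5\big[\lambda(\phi)-\tilde\lambda_j(T(\phi))\big]$$

is holomorphic and uniformly bounded on the annulus.

*Step 3: $\Phi$ is small near the CEP.* Let $t_b=(2C_1)^{-3}$. By Eq. (III.14) we may assume $|\tilde T_t-T_t|<t_b/2$. Equation (III.8) then continues both trajectories, with uniform bounds, to a fixed complex neighborhood of $[T_t+t_b,T_2]$. By the two-constants theorem, their difference is bounded by a power of $\epsilon$ on a fixed disc around $T_t+t_b$.

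On that disc $\tilde\lambda_{\rm LY}$ is one of the $\tilde\lambda_j$. So $\Phi$ is bounded by a power of $\epsilon$ when $\phi/m^{1/3}$ lies in a fixed disc around $2C_1e^{-i\pi/3}$. A second application, in $C_1<|\phi|/m^{1/3}<4C_1$, gives $|\Phi|\le C\epsilon^{\gamma_1}$ on the circle $|\phi|=2C_1m^{1/3}$.

Hadamard's three-circle theorem now bounds $|\Phi|$ by $C\epsilon^{\gamma_1\theta}$, where

$$\theta=\frac{\ln(C_1|\phi|)}{\ln(2C_1^2m^{1/3})}.$$

Near the CEP, $|\phi|$ is of order $m^{1/5}$. Thus $\theta\to3/5$ as $m\to0$, which is why the final bound is independent of the mass. For small $m$,

$$|\Phi|\le C\delta,\qquad\delta\equiv\epsilon^{\gamma_1/2},\tag{III.16}$$

on a fixed disc $|\zeta|\le\zeta_0$ of the coordinate (III.7).

*Step 4: the temperature.* If $W\le\delta^{1/60}$, Eq. (III.14) completes the proof. Assume therefore that $W>\delta^{1/60}$.

A multiple root of Eq. (III.15) satisfies

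$$T-\tilde T_t=-\tfrac13\big(5\tilde g+2\phi^2\partial_{\phi^2}\tilde g\big)\phi^2,\qquad m=\tfrac23\big(\tilde g+\phi^2\partial_{\phi^2}\tilde g\big)\phi^5.$$

In the scaled variables of the trial, this means $\tilde z^5=1+O(W)$ and $T=\tilde T_t-\tilde W_0\tilde z^2[1+O(W)]$. The solution near $\tilde z=1$ is the double root at $\tilde T_E$. All others have $|{\rm Im}\,T|>\tilde W_0/2$. Since $\tilde W_0/W_0$ is bounded below, we can fix $\zeta_0$ so that they lie outside the disc $|T-T_E|\le W_0\zeta_0^2$.

Put

$$\rho=\min\Big\{\zeta_0,\sqrt{|\tilde T_E-T_E|/(2W_0)}\Big\}.$$

If $\rho>0$, every $\tilde\lambda_j$ is holomorphic in $T$ for $|\zeta|\le\rho$, and hence even in $\zeta$. Each factor of $\Phi$ then has the same cubic Taylor coefficient as $\lambda$, namely $K(T_E)W_0^2A_3$. By Cauchy's inequality, its maximum on $|\zeta|\le\rho/2$ is at least $W^2\rho^3/C$. Equations (III.13) and (III.16) give

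$$(W^2\rho^3)^{15}\le C\delta,\qquad\text{so}\qquad\rho\le C\delta^{1/90}.$$

For small $\epsilon$ this forces $\rho<\zeta_0/2$. Therefore $|\tilde T_E-T_E|=2W_0\rho^2\le C\delta^{1/45}$.

*Step 5: the chemical potential.* The only multiple root in the disc $|\zeta|\le\zeta_0$ is the double root at $\tilde T_E$. Three factors of $\Phi$ are therefore holomorphic in the whole disc, and so is the product $f$ of the other two. Equation (III.13) with radius $\zeta_0$ gives $|f(0)|^3W^{18}\le C\delta$. Hence $|f(0)|\le C\delta^{7/30}$.

In the local coordinate (III.7) of the trial, the two colliding branches at $T=T_E$ have $|\tilde\zeta|=O(\rho)$. Their values thus differ from $\tilde\lambda_E$ by $O(\rho)$. It follows that

$$|\lambda_E-\tilde\lambda_E|\le|f(0)|^{1/2}+C\rho\le C\delta^{1/90}.\qquad∎$$

A power of $\epsilon$ is the best possible behavior under these a priori bounds. Let $T_*$ and $h$ be the center and half-width of the window, and let $d=\max_{\mathcal E}|T-T_*|$. Add to $\lambda_0$ a fixed small multiple of $[(T-T_*)/d]^n$. The result is a trial, realized by a $T$-dependent shift of $\lambda$ in $\Omega$. The data change by $\epsilon\propto(h/d)^n$, while $\lambda_E$ changes in proportion to

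$$\Big(\frac{T_*-T_E}d\Big)^n\propto\epsilon^{\gamma_+},\qquad\gamma_+=\frac{\ln[d/(T_*-T_E)]}{\ln(d/h)}<1.$$

Data of accuracy $\epsilon$ cannot distinguish the two cases. No method can therefore guarantee an exponent larger than $\gamma_+$.

#### 3. Arbitrary quark mass

At one fixed mass, not necessarily small, a simpler fit converges. Its constants depend on the mass.

**Proposition 2.** *Suppose that the trajectory stays in the domain (II.2) for $T_E\le T\le T_2$. Suppose that $F_\lambda$, $F_{\sigma\sigma\sigma}$ and $\mathcal J=F_\lambda F_{\sigma T}-F_TF_{\sigma\lambda}$ are nonzero at the CEP, and that $F_\lambda F_{\sigma\sigma}\ne0$ and ${\rm Im}\,\lambda>0$ for $T>T_E$. Then ${\rm Re}\,\lambda_{\rm LY}$ and $({\rm Im}\,\lambda_{\rm LY})^{2/3}$ extend holomorphically to an ellipse around $[T_E,T_2]$, and the second function has a simple zero at $T_E$. Best uniform fits of these two functions on any subinterval, by real polynomials obeying an a priori bound on a smaller ellipse, locate the CEP with an error of the form (III.12).*

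*Proof.* Since $\mathcal J\ne0$, the equations $F=F_\sigma=0$ determine $T$ and $\lambda$ as functions of $\sigma$ near the CEP. They satisfy

$$\frac{dT}{d\sigma}=-\frac{F_\lambda F_{\sigma\sigma}}{\mathcal J},\qquad\frac{d\lambda}{dT}=-\frac{F_T}{F_\lambda}.$$

The first expression has a simple zero, so $T=T_E-\zeta^2$ in a local coordinate. The sign is fixed because the edges are complex above $T_E$. The second expression has $\sigma$ derivative $-\mathcal J/F_\lambda^2\neq0$. Thus $\lambda(\zeta)$ has real coefficients, no linear term and a nonzero cubic term. This proves the claim at $T_E$.

For $T>T_E$, the Jacobian with respect to $(\sigma,\lambda)$ is $-F_\lambda F_{\sigma\sigma}\ne0$, so the trajectory is analytic there. Chebyshev truncation and the two-constants theorem bound the errors of both fits by $C(\epsilon+e^{-\nu N})^\gamma$ near $[T_E,T_2]$. By Rouché's theorem, the simple zero moves by at most the same order. ∎

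## IV. Summary

We have proved that the nonlocal NJL model of Ref. [8] has a nondegenerate tricritical point, and reduced its light-quark Lee–Yang edges to the exact form (III.5). This form yields the trajectory in closed form from the CEP up to the zero-density chiral transition temperature. The law (I.1) describes only the part $T-T_E\ll T_t-T_E$. Beyond it the usual extrapolation is biased, and a fitted exponent of $3/2$ is not by itself evidence of critical scaling.

Fits based on Eq. (III.5) remove the bias. They converge geometrically to the CEP from any window in $(T_t,T_0]$, and they are stable against errors in the data, uniformly in the light quark mass. The proofs apply to any holomorphic mean-field potential with the same symmetry and the properties of Proposition 1.

Three limitations remain:

- We have not determined $m_0$ numerically. At $m=5.74$ MeV, convergence rests on the nondegeneracy hypotheses of Proposition 2, which agree with the numerical results of Ref. [8] but are not proved here.
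- The exponent $\gamma$ produced by our proof is small and has not been optimized. We have not tested the practical performance of the fits.
- Fluctuations change the limiting exponents to their Ising and $O(4)$ values, so the theorems do not apply directly to QCD.
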